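# Gaugomaly Mediation with Calculable Conformal Sequestering

Claude

*Autonomous unpublished manuscript*

## Abstract

Four-dimensional "gaugomaly" mediation combines anomaly mediation with D-type gauge mediation. It relies on a hidden-sector anomalous dimension to suppress flavor violation, and the size of that dimension has had to be assumed. We give a model in which it is known. The hidden sector is $\mathcal N=4$ super-Yang-Mills theory with two masses and a small cubic coupling. At large $N$ and any 't Hooft coupling it has a long-lived, calculable supersymmetry-breaking vacuum. The sequestering exponent is the smaller of 2 and the Konishi anomalous dimension. Currents of the same sector seed gauge mediation at the anomaly-mediated scale. In an explicit example the sequestering factor is of order $3\times10^{-7}$, against $6\times10^{-5}$ at best for the hidden sector used previously.

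## 1 Introduction

Anomaly-mediated supersymmetry (SUSY) breaking (AMSB) [1] is flavor-blind, but it makes the sleptons tachyonic. The D-type gauge mediation of Poppitz and Trivedi [2] can cure this with contributions of naturally the same size [3]. Sundrum showed how to arrange the combination in four dimensions [4]. Such a model must (i) break SUSY in a long-lived vacuum, (ii) suppress direct Planck-scale couplings between the hidden and visible sectors, and (iii) give the messengers soft masses of order $m_{3/2}$. Later gaugomaly models [5] developed the messenger and Higgs sectors and took (ii) for granted.

Requirement (ii) is the least secure. Write the direct, flavor-violating scalar masses as $\epsilon V/M_{Pl}^2$, where $V=3m_{3/2}^2M_{Pl}^2$ is the hidden vacuum energy. One needs $\epsilon\lesssim10^{-6}$–$10^{-7}$ [10]. Conformal sequestering [6, 7] gives $\epsilon\sim(\Lambda/M_{Pl})^\gamma$, where $\Lambda$ is the scale at which conformal running ends and $\gamma$ is an anomalous dimension. Ref. [4] uses the hidden sector of Ref. [7], where $\gamma$ is unknown. The estimate given there is $\epsilon\gtrsim6\times10^{-5}$, scaling as $(m_{3/2}/M_{Pl})^{2/7}$, and the bound is reached only if $\gamma\simeq1.2$.

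Subsequent models [8, 9, 10] improved the symmetry structure, but their order-one exponents are also assumed. In the perturbative examples of Ref. [8], where $\gamma$ can be computed, it is at most 0.06. Exponents are known for warped string throats [11], where the dual gauge theory is at very large 't Hooft coupling and SUSY is broken by an antibrane.

In this paper we obtain all three requirements from a renormalizable gauge theory whose spectrum is known. *Mass-deformed $\mathcal N=4$ SU(N) theory has a calculable SUSY-breaking vacuum, and in the planar limit it sequesters with exponent*

$$\gamma=\min(\gamma_K,\,2),\qquad \epsilon\propto(m_{3/2}/M_{Pl})^{\gamma/2}. \tag{1.1}$$

Here $\gamma_K$ is the Konishi anomalous dimension, known from integrability at every 't Hooft coupling $\lambda=g^2N$ [12, 13]. To our knowledge this is the first four-dimensional field-theory hidden sector in which both the vacuum and an order-one exponent are calculable.

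The two demands appear to conflict, because a large exponent needs strong coupling. They are compatible because $\gamma_K$ depends on $\lambda$, while $\mathcal N=2$ non-renormalization makes our vacuum depend only on $g^2=\lambda/N$.

Several ingredients are borrowed. The messenger mechanism is that of Ref. [4], and the treatment of hidden currents follows Ref. [10]. Ref. [11] discussed the SU(3) currents of $\mathcal N=4$ theory in a toy model with unbroken SUSY. We stabilize a pseudo-modulus at one loop as in Ref. [14], against a tree-level slope as in Ref. [15]. Metastable vacua of perturbed $\mathcal N=2$ theories were found in Refs. [16] by adapting the superpotential to the Coulomb-branch metric. Ours arises differently and needs only mass terms in order to exist.

The level of control is as follows. The vacuum is computed to leading order in $g^2$ and in the SUSY-breaking scale. The planar $\mathcal N=4$ spectrum is taken from the literature. The coefficient in front of the power law depends on unknown Planck-scale couplings and is only estimated.

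Section 2 derives the vacuum and Eq. (1.1). Section 3 adds the messengers, and Section 4 gives a numerical example. Section 5 discusses F-type mediation and what remains open. An inequality needed for the vacuum lifetime is proved in the Appendix.

## 2 Hidden Sector Dynamics

### 2.1 Fields and hidden symmetries

The hidden sector is an SU(N) gauge theory with three adjoints $\Phi_k$. The gauge kinetic term is $-{\rm Tr}F^2/2g^2$, the Kähler potential is $\sum_k{\rm Tr}\,\Phi_k^\dagger\Phi_k/g^2$, and the superpotential is $W/g^2$, with

$$W={\rm Tr}\Big(\Phi_3[\Phi_1,\Phi_2]+m\,\Phi_1\Phi_2+\frac{m'}2\Phi_3^2-\frac h3\sum_k\Phi_k^3\Big). \tag{2.1}$$

We take $m,m',h$ real, with $h$ and $m'/m$ small. The first term defines the $\mathcal N=4$ theory. The coupling $h$ is exactly marginal [17] and shifts scaling dimensions only at order $h^2$.

We impose the discrete group $\Gamma=\Delta(27)\subset SU(3)$, generated by

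$$(a)\ \ \Phi_k\to\Phi_{k+1},\qquad (b)\ \ \Phi_k\to\omega^k\Phi_k,\qquad \omega=e^{2\pi i/3}. \tag{2.2}$$

It acts irreducibly on the triplet and contains the center $\Phi_k\to\omega\Phi_k$. The only other invariant cubic, ${\rm Tr}\,\Phi_3\{\Phi_1,\Phi_2\}$, is omitted, as the non-renormalization theorem allows. The masses are the most general ones that preserve $(b)$. We treat them as spurions with the same center charge as $\Phi_k$. Section 3.1 gives them a spontaneous origin.

### 2.2 SUSY breaking

Write $N=2J+2$ with $J\ge2$, and consider the traceless background

$$\Phi_3={\rm diag}(x_{-J},\dots,x_J,x_*),\qquad x_l=lm-\frac aN,\qquad x_*=a-\frac aN. \tag{2.3}$$

We call the $x_l$ the *chain* and $x_*$ the *probe*. The chain is the familiar spin-$J$ Higgs configuration [18].

The fields $(\Phi_1)_{ij},(\Phi_2)_{ji}$ have mass $x_i-x_j+m$. The link fields $(\Phi_1)_{l,l+1},(\Phi_2)_{l+1,l}$ are therefore massless. Give each such pair VEVs of equal magnitude and product $v_{l+1/2}$, so that the D-terms vanish. The terms $h\Phi_{1,2}^3$ source only heavy fields and contribute at relative order $h^2$.

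With $w(x)=m'x^2/2-hx^3/3$, the remaining F-terms are

$$\frac{\partial W}{\partial x_l}=w'(x_l)+v_{l+1/2}-v_{l-1/2},\qquad \frac{\partial W}{\partial x_*}=w'(x_*), \tag{2.4}$$

where $v_{\pm(J+1/2)}=0$. For SU(N) the energy is the sum of squared deviations of these $N$ numbers from their mean. It is smallest when all the chain entries equal $\bar w$, the chain average of $w'(x_l)$. This gives

$$v_{l+1/2}=\sum_{l'>l}\big(w'(x_{l'})-\bar w\big)=\frac m2(J-l)(J+l+1)\Big[m'+\frac{2ha}N-\frac{hm}3(2l+1)\Big]. \tag{2.5}$$

The mismatch between the probe and the chain breaks SUSY:

$$\xi(a)\equiv w'(x_*)-\bar w=m'a-h\Big[\frac{N-2}Na^2-\frac{J(J+1)}3m^2\Big]. \tag{2.6}$$

**Heavy fields.** For $m'=h=0$ the theory has $\mathcal N=2$ SUSY, and its two-derivative effective action is known at any $\lambda$ [18, 19]. Hypermultiplet kinetic terms are not renormalized. Up to instanton terms of order $e^{-8\pi^2/g^2}$, the eigenvalues have the metric

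$$ds^2=\frac1{g^2}\sum_i|dx_i|^2+\frac1{8\pi^2}\sum_{i<j}|dx_{ij}|^2\ln\left|\frac{x_{ij}^2}{x_{ij}^2-m^2}\right|, \tag{2.7}$$

where $x_{ij}=x_i-x_j$. For evenly spaced eigenvalues the sum over $j$ converges and produces no factor of $N$. The theory below $m$ is therefore weakly coupled, with coupling $g^2$ rather than $\lambda$. Higher-derivative terms are suppressed by $v/m^2$.

On the locus (2.3) the sum in Eq. (2.7) telescopes. The resulting potential for $a$ is

$$V_0=\frac{N-1}{N}\,\frac{|\xi(a)|^2}{g^2G(a)},\qquad G=1+\frac{\lambda}{8\pi^2(N-1)}\ln\left|\frac{a^2-J^2m^2}{a^2-(J+1)^2m^2}\right|. \tag{2.8}$$

**Light fields.** Now place the probe near the next-to-last site of the chain:

$$a=jm+X,\qquad j=J-1,\qquad |X|\ll m. \tag{2.9}$$

The eigenvalues $x_j$ and $x_*$ belong to a U(2) gauge group. It has two light doublet hypermultiplets, which connect it to the sites $j\pm1$. The function $G$ is regular at $X=0$, because the logarithms from these hypermultiplets cancel the one from the light vector multiplet. Up to corrections of order $X/m$, the couplings $m'$ and $h$ act only as Fayet-Iliopoulos terms, and $X$ is a pseudo-modulus.

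Let $v_\pm=v_{j\pm1/2}$. At $X=0$, Eqs. (2.5) and (2.6) give $\xi=v_--v_+$. We define $\rho=v_-+v_+$ and assume that

$$v_{l+1/2}>0\ \text{ on every link},\qquad \rho>2\xi>0. \tag{2.10}$$

These conditions hold on an open range of parameters. In particular they hold for $h=0$ and $m,m'>0$, where $\rho/\xi=(3J-1)/(J-1)$.

The link VEVs make all but one of the diagonal vector multiplets massive. These states have no SUSY-breaking splittings at this order, because all chain F-terms are equal. The remaining multiplet contains $X$, the goldstino and a free photon.

The $X$-dependence comes from the fields charged under the probe. The doublets are

$$\big((\Phi_1)_{\alpha,j+1},\ (\Phi_2)_{\alpha,j-1}\big),\qquad \big((\Phi_2)_{j+1,\alpha},\ -(\Phi_1)_{j-1,\alpha}\big),\qquad \alpha=j,*.$$

Their $\alpha=j$ components have VEVs $p,\tilde p$. These are two-component flavor vectors with $|p|^2=|\tilde p|^2=\rho$ and $\tilde p\cdot p=-\xi$. Call the $\alpha=*$ components $P,\tilde P$, and call the off-diagonal U(2) components of $\Phi_3$ $\phi,\tilde\phi$. The quadratic superpotential is

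$$W_2=X\,\tilde P\cdot P+\phi\,\tilde P\cdot p+\tilde\phi\,\tilde p\cdot P. \tag{2.11}$$

In background Feynman gauge the quadratic scalar potential is

$$\begin{aligned}g^2V_2={}&|XP+\phi p|^2+|\tilde p\cdot P|^2+|p^\dagger\!\cdot P-X^*\phi|^2\\&+|X\tilde P+\tilde\phi\tilde p|^2+|\tilde P\cdot p|^2+|\tilde P\cdot\tilde p^\dagger-X^*\tilde\phi|^2+(\xi\,\tilde P\cdot P+{\rm c.c.}).\end{aligned}\tag{2.12}$$

The third term on each line is the sum of the D-term and gauge-fixing contributions. The last term comes from the F-term mismatch (2.6).

The terms linear in $X$ cancel. Put $u=\rho+|X|^2$. Then $\phi,\tilde\phi$ and the charged vector have mass-squared $u$. The fields $P$ and $\tilde P^\dagger$ share the mass-squared matrix $|X|^2+A$, where

$$A=p\,p^\dagger+\tilde p^\dagger\tilde p\qquad\text{has eigenvalues}\qquad\rho\pm\xi.$$

The last term of Eq. (2.12) splits each eigenvalue by a further $\pm\xi$. The four mass-squareds are $u+2\xi,\ u,\ u,\ u-2\xi$, and none is tachyonic by Eq. (2.10).

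The fermion masses come from $W_2$ and from the gaugino couplings

$$\chi_-(p^\dagger\!\cdot P-X^*\phi)+\chi_+(\tilde P\cdot\tilde p^\dagger-X^*\tilde\phi).$$

The squared mass matrix is $|X|^2+A$ on $P$. On $(\phi,\chi_+)$ it is $|X|^2$ plus the Gram matrix of $p$ and $\tilde p^\dagger$, which also has eigenvalues $\rho\pm\xi$. There are thus two Dirac fermions at $u+\xi$ and two at $u-\xi$. The whole pattern is that of D-branes at an angle [20].

The vector and its ghosts count as two complex scalars. The one-loop potential is therefore

$$V_1=\frac{f(u+2\xi)-4f(u+\xi)+6f(u)-4f(u-\xi)+f(u-2\xi)}{32\pi^2},\qquad f(u)=u^2\ln u. \tag{2.13}$$

A centered fourth difference equals $\xi^4$ times an average of the fourth derivative, taken with an even probability weight. Since $f^{(5)}=4/u^3$ is convex,

$$\frac{dV_1}{du}\ \ge\ \frac{\xi^4}{8\pi^2u^3}\ >\ 0. \tag{2.14}$$

The probe is attracted to $X=0$.

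**The vacuum.** On the circle $|X|^2=\rho/5$, Eq. (2.14) makes the radial derivative of $V_1$ larger than $\xi^4/(16\pi^2\rho^{5/2})$. The radial derivative of $V_0$ is at most $2V_0|\partial_a\ln V_0|$ in magnitude, with $V_0\simeq\xi^2/g^2$. Hence $V_0+V_1$ has a minimum inside the circle provided that, on the circle,

$$|\partial_a\ln V_0|<\frac{g^2}{32\pi^2}\,\frac{\xi^2}{\rho^{5/2}}. \tag{2.15}$$

At fixed $N$ and $m'/hm$, the left side scales as $1/m$ and the right side as $1/\sqrt\xi$. *The condition always holds for small enough $\xi/m^2$.* The vacuum energy is $V\simeq V_0$.

This vacuum is metastable, since moving the probe to a zero of $\xi(a)$ restores SUSY. The Appendix shows that the tree-level potential of the theory below $m$ has no lower point. A decay must therefore cross the one-loop barrier or move fields by an amount of order $m$. Dimensional estimates of the two bounce actions are $32\pi^4\rho^4/(g^4\xi^4)$ and $m^4/(g^2\xi^2)$. Both are parametrically large.

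### 2.3 Conformal sequestering and AMSB

A constant superpotential cancels the cosmological constant and sets $V=3m_{3/2}^2M_{Pl}^2$. Supergravity changes the hidden potential by a negligible fraction, of order $Nm/M_{Pl}$. The visible fields $Q_i$ then receive AMSB soft terms. They also have direct couplings

$$\Delta K=\sum_{\mathcal O}\frac{c^{\mathcal O}_{ij}}{M_{Pl}^{\Delta_{\mathcal O}}}\,Q_i^\dagger Q_j\,\mathcal O, \tag{2.16}$$

where $\mathcal O$ runs over $\Gamma$-invariant hidden scalar superfields of scaling dimension $\Delta_{\mathcal O}$. As in Ref. [7], we assume that the hidden sector is near its fixed point at $M_{Pl}$. For constant $Q_i$, Eq. (2.16) perturbs the hidden Lagrangian, and the induced scalar mass is the first-order change in $V$.

We list the operators by bare dimension, counting each mass spurion as one unit.

- **Dimension two.** The center forbids ${\rm Tr}\,\Phi\Phi$. By irreducibility, the only invariant among the ${\rm Tr}\,\Phi_k^\dagger\Phi_l$ is the Konishi operator $\sum_k{\rm Tr}\,\Phi_k^\dagger\Phi_k$. Its scaling dimension is $2+\gamma_K$.

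- **Dimension three.** The center forbids ${\rm Tr}\,\Phi\Phi\Phi^\dagger$, $m\,{\rm Tr}\,\Phi^\dagger\Phi$, $m^*{\rm Tr}\,\Phi\Phi$, and the operators made from superderivatives and either $\Phi\Phi$ or $\mathcal W\Phi$. What remains is ${\rm Tr}\,\Phi^3$, $m\,{\rm Tr}\,\Phi^2$, ${\rm Tr}\,\mathcal W^2$, $\bar D^2{\rm Tr}\,\Phi^\dagger\Phi$ and their conjugates. These are chiral or antichiral and have no D-component. They induce only A-terms and gaugino masses of order $m_{3/2}(Nm/M_{Pl})^2$.

- **Dimension four and above.** These have $\Delta_{\mathcal O}\ge4$ in the planar theory. Here we take as input that planar anomalous dimensions are non-negative. This holds for all 219 single-trace multiplets computed in Ref. [13], and planar multi-trace dimensions are additive.

All hidden masses lie below $Nm$. There each $\mathcal O$ matches onto bilinears of the light fields of Section 2.2, and shifts their wavefunction factors by about $(Nm/M_{Pl})^{\Delta_{\mathcal O}-2}$. The vacuum energy changes by a similar fraction. Double-trace operators may also contain the VEV $\langle{\rm Tr}\,\Phi^\dagger\Phi\rangle/g^2\simeq N^3m^2/12g^2$. Altogether,

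$$\epsilon\sim\Big(\frac{Nm}{M_{Pl}}\Big)^{\gamma_K}+\Big(1+\frac{N^2}{12\lambda}\Big)\Big(\frac{Nm}{M_{Pl}}\Big)^2. \tag{2.17}$$

At fixed dimensionless couplings $V\propto m^4$, so $m\propto m_{3/2}^{1/2}$. This establishes Eq. (1.1).

The planar values of $\gamma_K$ are [12]:

| $\sqrt\lambda/4\pi$ | 0.3 | 0.4 | 0.5 | 0.6 |
|---|---|---|---|---|
| $\gamma_K$ | 0.83 | 1.27 | 1.71 | 2.13 |

For $\lambda\gtrsim50$ the exponent saturates at 2, and $\epsilon\propto m_{3/2}/M_{Pl}$. Corrections to $\gamma$ are of order $1/N^2$, or $1/N$ near the crossing at $\gamma_K=2$ [21].

## 3 Messenger Sector

### 3.1 Fields and masses

We add three pairs $\Psi_k,\bar\Psi_k$ in the $5+\bar5$ of SU(5). Both $\Psi_k$ and $\bar\Psi_k$ transform under $\Gamma$ like $\Phi_k$. The masses allowed by the unbroken generator $(b)$ are

$$W_{mess}=M_1\bar\Psi_2\Psi_1+M_2\bar\Psi_1\Psi_2+M_3\bar\Psi_3\Psi_3. \tag{3.1}$$

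They break $\Gamma$ in the same way as $m$ and $m'$, so the four messenger singlets of Ref. [4] are not needed.

All five masses can come from gaugino condensation, as suggested for hidden masses in Ref. [10]. Let $O_3$ be a linear combination of the five mass operators, and let $O_1,O_2$ be its images under $(a)$. The group $\Gamma$ permutes the nine operators $\omega^nO_k$. Couple each one, with strength $1/M_{Pl}^2$, to the kinetic term of its own pure SU(3) gauge theory.

Choose the vacuum with condensates $\Lambda_c^3\omega^{-n}$ for $k=3$ and $\Lambda_c^3\omega^{n}$ for $k=1,2$. The sum over $n$ leaves exactly $3\Lambda_c^3O_3/M_{Pl}^2$. Every center-neutral linear combination of the condensates vanishes, and these sectors have no Kähler bilinears of their own. Equation (2.17) is therefore unaffected.

### 3.2 Poppitz-Trivedi gauge mediation

Let $\mathcal J_k={\rm Tr}\,\Phi_k^\dagger\Phi_k/g^2$, and let $\bar{\mathcal J}$ be the average of the three. The differences $\mathcal J_k-\bar{\mathcal J}$ are SU(3) currents, conserved up to negligible $h^2$ effects. The visible fields cannot couple to them, but the messengers can:

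$$\Delta K=\frac c{M_{Pl}^2}\sum_k\big(\Psi_k^\dagger\Psi_k+\bar\Psi_k^\dagger\bar\Psi_k\big)\big(\mathcal J_k-\bar{\mathcal J}\big). \tag{3.2}$$

Off-diagonal currents are charged under $(b)$, which the vacuum preserves up to a gauge transformation. They have no VEVs.

For constant messenger scalars, Eq. (3.2) multiplies the kinetic term of $\Phi_k$ by $e^{z_k}$, with $\sum_kz_k=0$. The rescaling $\Phi_k\to e^{-z_k/2}\Phi_k$ is anomaly-free and leaves the $\mathcal N=4$ superpotential unchanged. It sends

$$m\to e^{z_3/2}m,\qquad m'\to e^{-z_3}m',\qquad h\to e^{-3z_3/2}h, \tag{3.3}$$

where $h$ is the coefficient of $\Phi_3^3$. Both $m'm$ and $hm^2$ scale as $e^{-z_3/2}$. Equations (2.6) and (2.8) then give $V\to e^{-z_3}V$, up to relative corrections of order $g^2/16\pi^2$. The soft masses of $\Psi_k$ and $\bar\Psi_k$ are thus

$$m_k^2=-c\Big(\delta_{k3}-\frac13\Big)\frac V{M_{Pl}^2}=c\,m_{3/2}^2\,(1,1,-2). \tag{3.4}$$

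No strong-interaction coefficient appears.

Each massive pair contributes $8\sum_aC_a(\alpha_a/4\pi)^2m_k^2$ to $dm_Q^2/d\ln\mu$, where $C_a$ are the Casimirs of $Q$ [2, 22]. Since $\sum_km_k^2=0$, the dependence on the cutoff cancels, as do the threshold constants. Integrating between the thresholds gives

$$\delta m_Q^2=2\kappa\sum_aC_a\Big(\frac{\alpha_a}{4\pi}\Big)^2m_{3/2}^2,\qquad \kappa=4c\,\ln\left|\frac{M_1M_2}{M_3^2}\right|, \tag{3.5}$$

with $\alpha_a$ evaluated at the messenger scale. *These masses are flavor-blind, have the same size as the AMSB masses, and can take either sign.*

The other invariants of the type (3.2) shift the index of $\mathcal J_k$ or distinguish $\Psi$ from $\bar\Psi$. They are treated in the same way. They change $\kappa$ and can add a flavor-blind term proportional to hypercharge.

### 3.3 Other channels

The messenger masses allow operators of the form $Q_i^\dagger Q_j|M_k|^2\mathcal J_k/M_{Pl}^4$, which messenger loops also generate. They contribute $\epsilon\sim|M_k|^2/M_{Pl}^2$. This lies within Eq. (2.17) for $|M_k|\lesssim Nm$, and we take $M_k\sim m$.

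The center forbids the superpotential term $\bar\Psi\Psi\,{\rm Tr}\,\Phi^2/M_{Pl}$. The allowed holomorphic couplings to the hidden sector have further powers of $1/M_{Pl}$ and give negligible F-type mediation.

## 4 Numerical Example

We take $M_{Pl}=2.4\times10^{18}$ GeV and

$$N=16,\quad \lambda=4\pi^2,\quad m=2\times10^{13}\ {\rm GeV},\quad h=10^{-4},\quad m'=10\,hm. \tag{4.1}$$

Then $J=7$ and $g^2/16\pi^2=1/64$. At $a=6m$, Eqs. (2.5) and (2.6) give

$$v_+=44.9\,hm^2,\quad v_-=92.1\,hm^2,\quad \xi=47.2\,hm^2,\quad \rho=137\,hm^2.$$

All links are positive and the largest is $0.032\,m^2$. Equation (2.10) holds, with $\rho=2.9\,\xi$.

The right side of Eq. (2.15) is $7.9\times10^{-3}/m$. Equation (2.8) gives

$$m\,\partial_a\ln V_0\simeq-0.0106+0.0085-0.024\,X/m,$$

where the first two terms come from $\xi$ and $G$ respectively. On the circle $|X|=0.052\,m$, the left side of Eq. (2.15) is at most $3.4\times10^{-3}/m$. The condition is met by a factor of more than two. The leading neglected corrections have relative size $(g^2/8\pi^2)\ln(m^2/\rho)\simeq0.13$. Both bounce estimates exceed $10^4$.

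The gravitino mass and sequestering factor are

$$m_{3/2}\simeq280\ {\rm TeV},\qquad \epsilon\sim(1.3\times10^{-4})^{1.71}+3\times10^{-8}\sim3\times10^{-7}. \tag{4.2}$$

At the same $m_{3/2}$, the best case of Ref. [7] is about $10^{-4}$. Our value is also below the $3\times10^{-6}$ quoted there as necessary. An error of 0.1 in $\gamma$ from finite $N$ would change $\epsilon$ by a factor of 2.5.

This example involves a partial cancellation in the slope of $V_0$. With the other parameters fixed, Eq. (2.15) holds for roughly $9.8<m'/hm<10.4$. The vacuum and the exponent do not depend on the cancellation, but the size of $\epsilon$ does. For $h=0$, the same $m_{3/2}$ requires $m\gtrsim6\times10^{14}$ GeV and gives $\epsilon\sim10^{-4}$.

Finally, consider the sleptons. The contribution (3.5) comes without gaugino masses and has ${\rm Tr}\,Ym^2=0$. For the light generations it therefore does not run at one loop. Adding it to the AMSB masses of the minimal SUSY standard model gives

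$$m_{\tilde\ell}^2=\frac{2m_{3/2}^2}{(4\pi)^2}\sum_{a=1,2}C_a\Big[\kappa\,\alpha_a^2(M_{mess})-b_a\,\alpha_a^2(m_{soft})\Big],\qquad b_{1,2}=\frac{33}5,\ 1. \tag{4.3}$$

With $\alpha_1^{-1}\simeq34$ and $57$ at the two scales, all of these are positive for $\kappa\gtrsim2.4$. For instance, $c=1/2$ and $M_1=M_2=3M_3$ give $\kappa=4.4$.

## 5 Extensions

Ref. [4] closed by proposing that AMSB might also be combined naturally with F-type gauge mediation. The present hidden sector offers a way to do so. Put the messengers in the conjugate triplet of $\Gamma$. The superpotential term $c'\sum_k\bar\Psi_k\Psi_k\,{\rm Tr}\,\Phi_k^2/(g^2M_{Pl})$ is then allowed, and its hidden factor has protected dimension two.

Since ${\rm Tr}\,\Phi_3^2=(N-1)a^2/N+{\rm const}$ and $|F_a|\simeq\xi$, the third messenger pair acquires

$$\left|\frac F{M_3}\right|\simeq2\sqrt3\,|c'|\,\frac{a}{g|M_3|}\,m_{3/2}. \tag{5.1}$$

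The VEV $a$ is fixed by the mass parameter $m$. F-type mediation is therefore comparable to AMSB whenever the messenger and hidden thresholds are comparable. It does bring a new CP phase.

Several matters remain open. We impose a hidden discrete symmetry, as Ref. [4] does. The small numbers $h$ and $m'/m$ are technically natural but unexplained, and the best values of $\epsilon$ need their ratio within a few percent of a particular value.

We have also not addressed the $\mu$ problem or electroweak symmetry breaking. Our messenger soft masses have the same form as those of Ref. [4], so the singlet and $U(1)'$ extensions proposed there can be attached. Their parameter space should be revisited for the measured Higgs mass.

## Appendix: Absence of Tree-Level Decay

We show that for $\rho\ge2\xi>0$, the vacuum of Section 2.2 minimizes the tree-level potential of the $\mathcal N=2$ theory below $m$.

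That potential is a sum of non-negative terms. They include the squares of the $SU(2)_R$-triplet auxiliary fields of each gauge factor. Measure the Fayet-Iliopoulos terms from $\bar w$, and work with U(N) rather than SU(N). This shifts the potential by a constant, because the trace of the auxiliary fields is field-independent. Our vacuum then has $g^2V=\xi^2$.

Let $\mathbf e$ be the Fayet-Iliopoulos direction. Let $\mathbf v_\pm$ be the triplet bilinears of the two doublets, equal to $v_\pm\mathbf e$ in the vacuum. Put $\mathbf s=\mathbf v_--\mathbf v_+$ and $\mathbf t=\mathbf v_-+\mathbf v_+$, with lengths $s$ and $t$. Keeping only the U(2) and the U(1) at site $J$,

$$g^2V-\xi^2\ \ge\ |\mathbf v_+-v_+\mathbf e|^2+|\mathbf s-\xi\mathbf e|^2-D,\qquad D=\tfrac12s^2-U, \tag{A.1}$$

where $U\ge0$ is the contribution of the SU(2) auxiliary fields. We first prove that

$$U\ge\Theta(s,t)\equiv\tfrac12s^2-\tfrac16(2s-t)_+^2, \tag{A.2}$$

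where $(x)_+=\max(x,0)$.

The two doublet hypermultiplets form a real $4\times4$ matrix. The group $SU(2)\times SU(2)_R$ acts on its left and flavor SO(4) on its right. Let its singular values be $\sigma_1\ge\dots\ge\sigma_4\ge0$. Then $2U$ is the sum of squared deviations of the $\sigma_i^2$ from their mean.

The flavor bilinears form two $3\times3$ matrices, one for each SU(2) factor of SO(4). Their largest singular values are $r_1+r_2$ and $r_1-r_2$, where $r_1=\sigma_1\sigma_2$ and $r_2=\sigma_3\sigma_4$. The vectors $\mathbf s$ and $\mathbf t$ are one column of each matrix. Hence

$$\min(s,t)\le r_1-r_2,\qquad \max(s,t)\le r_1+r_2. \tag{A.3}$$

Set $R_1=(\sigma_1^2+\sigma_2^2)/2\ge r_1$ and $R_2=(\sigma_3^2+\sigma_4^2)/2\ge r_2$. Then

$$2U=(R_1-R_2)^2+2(R_1^2-r_1^2)+2(R_2^2-r_2^2).$$

This is smallest at $R_1=r_1$ and $R_2=\max(r_2,r_1/3)$, which gives $U\ge\Theta(r_1-r_2,\,r_1+r_2)$. The function $\Theta$ is non-decreasing in both arguments for $s\le t$, and $\Theta(s,t)\le\Theta(t,s)$ for $s\ge t$. Together with Eq. (A.3), this proves Eq. (A.2).

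Now let $\theta$ be the angle between $\mathbf s$ and $\mathbf e$. If $\cos\theta\le0$, then $|\mathbf s-\xi\mathbf e|^2\ge s^2\ge D$, and the right side of Eq. (A.1) is non-negative.

If $\cos\theta>0$, put $\delta=|\mathbf v_+-v_+\mathbf e|$. Project $\mathbf t=\mathbf s+2\mathbf v_+$ onto $\mathbf s$ and use $2v_+\ge\xi$, which is the condition $\rho\ge2\xi$. This gives $t\ge s+\xi\cos\theta-2\delta$, so

$$2s-t\le|\mathbf s-\xi\mathbf e|+2\delta.$$

By Eq. (A.2) and the Cauchy-Schwarz inequality, $D\le\frac56\big(|\mathbf s-\xi\mathbf e|^2+\delta^2\big)$. The right side of Eq. (A.1) is again non-negative, which completes the proof.
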